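# A short proof of the Bridson–Riley theorems on free and fragmenting filling length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson and Riley exhibited a group in which loops become exponentially cheaper to contract when the basepoint may move, and again when the loop may split. We prove their two separation theorems by short calculations with words. The upper bounds come from a binary counter and Britton's lemma, and the lower bounds from a single invariant with values in a free group. The proof also repairs their lower bound for the free filling length function.

## 1. Introduction

Write $[x,y]=x^{-1}y^{-1}xy$. Words are not assumed to be reduced, and $|w|$ is the length of $w$. Let $\Gamma$ be the group with presentation
$$\mathcal Q=\langle\, a,b,r,s,t \mid b^{-1}aba^{-2},\ [t,a],\ [r,at],\ [r,s],\ [s,t]\,\rangle ,$$
and for $n\ge1$ let
$$w_n=[\,s,\ (b^{-n}a^{-1}b^n)\,r\,(b^{-n}ab^n)\,].$$
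The filling length $\mathrm{FL}$, free filling length $\mathrm{FFL}$ and fragmenting free filling length $\mathrm{FFFL}$ are defined in §2. As usual, $f\preceq g$ means that $f(n)\le Cg(Cn+C)+Cn+C$ for some constant $C$, and $f\simeq g$ means $f\preceq g\preceq f$.

**Theorem A.** *The presentation $\mathcal Q$ is aspherical. The word $w_n$ represents $1$ and has length $8n+8$, and*
$$8n+8\le \mathrm{FFL}(w_n)=O(n),\qquad 2^{n+1}\le \mathrm{FL}(w_n)\le 2^{n+1}+O(n).$$

**Theorem B.** *The filling functions of $\mathcal Q$ satisfy*
$$\mathrm{IDiam}(n)\simeq \mathrm{FL}(n)\simeq \mathrm{FFL}(n)\simeq \mathrm{Area}(n)\simeq 2^n,\qquad \mathrm{FFFL}(n)\simeq n .$$

**Previous work.** Filling length was introduced by Gromov [Gr] and studied by Gersten and Riley [GR]. Theorems A and B are the two separation theorems of Bridson and Riley [BR], who state the last estimate of Theorem A as $\mathrm{FL}(w_n)\simeq2^n$. The accounts in [R, §3.4], [O] and [S] refer to [BR] for the proof, and I know of no other proof.

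The upper bounds in [BR] rest on seven auxiliary propositions. These construct shortcut diagrams, analyse corridors in minimal diagrams, and run several shellings concurrently. They also use the asynchronous automaticity of $\langle a,b,t\rangle$ [BGSS] and Gersten's linear bound on the filling length of asynchronously combable groups [Ge].

**What is new.**

1. The upper bounds follow from binary addition, one sliding identity, and a rewriting system that never increases a weight (§§3–4). No corridors, diagram surgery, automatic structures or combings are needed.
2. One invariant gives the exponential lower bounds for $\mathrm{FL}$, $\mathrm{FFL}$ and $\mathrm{IDiam}$ (§5). We obtain $\mathrm{FL}(w_n)$ up to an additive error $O(n)$.
3. The bound $\mathrm{FFL}(n)\succeq2^n$ is proved with different words. This change is necessary: the words used for it in the arXiv version of [BR] have linear free filling length (§8).

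**Borrowed ideas.** The example is due to Bridson and Riley. So are the ideas of sliding a loop along $t$ using logarithmic shortcuts, and of splitting off one such loop at a time. Our invariant is an algebraic form of their observation that two corridors must cross far from the basepoint. Britton reduction with binary exponents is standard for Baumslag–Solitar groups; see [DL]. The counting in §6 is the usual bound of time in terms of space [Gr, GR, BR].

We use three textbook facts: Britton's lemma, van Kampen's lemma, and the asphericity of graphs of aspherical spaces. No result of [BR] is used.

## 2. Preliminaries

### Filling invariants

We use the definitions of [BR]. A *shelling* reduces a van Kampen diagram to a vertex by three kinds of steps:

- delete a spike, that is, a vertex of degree one together with its edge;
- cut along an edge from a boundary vertex, doubling both;
- delete a 2-cell together with one of its edges lying on the boundary.

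Its *cost* is the greatest boundary length that occurs. For a word $w$ representing $1$, $\mathrm{FFL}(w)$ is the least cost of a shelling of a diagram for $w$. For $\mathrm{FL}(w)$ the base vertex must be preserved throughout. For $\mathrm{FFFL}(w)$ one may also separate two subdiagrams that meet in a single vertex. Every component must then be reduced to a vertex, and the boundary lengths of the components are added.

$\mathrm{Area}(w)$ and $\mathrm{IDiam}(w)$ are the least number of 2-cells and the least diameter of the 1-skeleton of a diagram for $w$. Maximising any of these five quantities over $|w|\le n$ gives the corresponding filling function.

A *relator* will mean a cyclic permutation of a defining relator of $\mathcal Q$ or of its inverse. A *local move* on a word inserts or deletes a pair of letters $xx^{-1}$, or replaces a subword $u$ by $v$ where $uv^{-1}$ is a relator. A *split* replaces a word $uv$ by the two words $u,v$. When splits are allowed we work with lists of words, and discard empty words. The *space* of a sequence of moves is the greatest total length that occurs.

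**Lemma 1.** *If $w$ can be reduced to the empty word by local moves in space $L$, then $\mathrm{FL}(w)\le L+O(1)$. The same holds for $\mathrm{FFL}$ if cyclic permutations are allowed, and for $\mathrm{FFFL}$ if cyclic permutations and splits are allowed.*

This is the familiar translation between words and diagrams [GR, BR], and the word version is sometimes taken as the definition [O]. For completeness we prove it in §7.

### The group

Let $P=\langle a,t\mid[t,a]\rangle\cong\mathbb Z^2$. We obtain $\Gamma$ from $P$ by three HNN extensions, in this order:
$$s\text{ centralises }\langle t\rangle;\qquad r\text{ centralises }\langle at,s\rangle;\qquad b\text{ conjugates }a\text{ to }a^2. \tag{1}$$
Each associated subgroup is free on the generators shown. For $\langle at,s\rangle$, this follows by killing $t$ in $\langle a,t,s\mid [t,a],[s,t]\rangle$.

So the presentation complex of $\mathcal Q$ is built from a torus by three times attaching a product $(\text{graph})\times[0,1]$ along $\pi_1$-injective maps of its two ends. Such an attachment preserves asphericity [H, Theorem 1B.11]. Hence $\mathcal Q$ is aspherical.

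Britton's lemma [LS, IV.2] concerns an HNN extension of a group $K$ with stable letter $x$ and associated isomorphism $\phi\colon H\to H'$, so that $x^{-1}hx=\phi(h)$. It says that $K$ embeds, and that any word which involves $x$ and represents an element of $K$ contains a *pinch*. This is a subword $x^{-1}ux$ with $u\in H$, or $xux^{-1}$ with $u\in H'$, where $u$ does not involve $x$.

## 3. Counting and sliding

Write $u\sim_L v$ if local moves take $u$ to $v$ in space at most $L$. For fixed $L$ this relation is symmetric and transitive.

Fix $m\ge1$, and write $\sim$ for $\sim_{O(m)}$. The implied constant may depend on the formula in question, but never on $m$ or on the subscripts. Thus *any number of instances of one formula can be chained without increasing the constant*. We may also invert a formula, apply it inside a word of length $O(m)$, and insert or cancel $uu^{-1}$ when $|u|=O(m)$.

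Define words $A_k$ representing $a^k$ as follows. Let $A_0$ be empty, let $A_1=a$, and for $k\ge1$ put
$$A_{2k}=b^{-1}A_kb,\qquad A_{2k+1}=ab^{-1}A_kb,\qquad A_{-k}=A_k^{-1}.$$
Let $d(k)$ be the number of binary digits of $|k|$, with $d(0)=0$. Then
$$|A_k|\le3d(k),\qquad d(k+l)\le d(k)+d(l),\qquad d(k)\le d(2k)\le d(k)+1. \tag{2}$$

**Lemma 2.** *If $|k|,|l|<2^m$, then $A_kA_l\sim A_{k+l}$ and $t^{\pm1}A_k\sim A_kt^{\pm1}$.*

*Proof.* We first show by induction on $k\ge0$ that
$$aA_k\ \sim_{|A_k|+2}\ A_{k+1}.$$
For even $k$ the two words are identical. For $k=1$, replace $a^2$ by $b^{-1}ab$. For $k=2j+1\ge3$, perform a carry:
$$aA_k=a^2b^{-1}A_jb\ \to\ b^{-1}(aA_j)b .$$
By induction this can be taken to $b^{-1}A_{j+1}b=A_{k+1}$ in space $|A_j|+4\le|A_k|+2$.

Consequently, for $k\ge1$ and $l\ge0$,
$$A_k^{-1}A_{k+l}\sim A_{k-1}^{-1}a^{-1}aA_{k-1+l}\sim A_{k-1}^{-1}A_{k-1+l},$$
$$A_k^{-1}tA_k\sim A_{k-1}^{-1}a^{-1}taA_{k-1}\sim A_{k-1}^{-1}tA_{k-1}.$$
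Iterating gives $A_k^{-1}A_{k+l}\sim A_l$ and $A_k^{-1}tA_k\sim t$. The second formula yields the commutation statement for all signs.

The first formula yields $A_kA_lA_{-k-l}\sim1$ for $k,l\ge0$. For arbitrary $k,l$, two of the numbers $k,l,-k-l$ are both nonnegative or both nonpositive. So $A_kA_lA_{-k-l}$ is a cyclic permutation of a word already treated (with $m+1$ in place of $m$) or of its inverse. Hence $A_kA_l\sim A_{k+l}$ in all cases. ∎

Now put
$$R_k=A_k^{-1}rA_k,\qquad W_k=[s,R_k].$$
Then $W_0=[s,r]$ is a relator. Also $W_{2^n}$ is letter for letter the word $w_n$, and it has length $4(2n+1)+4=8n+8$.

**Lemma 3.** *If $|k|<2^m$, then*
$$R_k\sim tR_{k-1}t^{-1}\qquad\text{and}\qquad W_k\sim tW_{k-1}t^{-1}. \tag{3}$$
*Moreover, $W_k$ reduces to the empty word by local moves and cyclic permutations in space $O(m)$.*

*Proof.* The relation $[r,at]=1$ says that $a^{-1}ra=trt^{-1}$. By Lemma 2,
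$$R_k\sim A_{k-1}^{-1}(a^{-1}ra)A_{k-1}\sim A_{k-1}^{-1}(trt^{-1})A_{k-1}\sim tR_{k-1}t^{-1}.$$
Since $[s,t]$ is a relator, the formula for $W_k$ follows. A cyclic permutation and a cancellation remove the outer letters $t^{\pm1}$. We can therefore pass between $W_k$ and $W_{k-1}$, in either direction, in space $O(m)$. Repeat until the subscript is $0$, and delete $W_0$. ∎

**Upper bounds in Theorem A.** Take $N=2^n$ and $m=n+1$. Lemmas 3 and 1 show that $w_n$ represents $1$ and that $\mathrm{FFL}(w_n)=O(n)$. Without cyclic permutations, (3) takes $w_n$ through the words $t^jW_{N-j}t^{-j}$, for $0\le j\le N$, in space $2N+O(n)$. Deleting $W_0$ and cancelling gives $\mathrm{FL}(w_n)\le2^{n+1}+O(n)$.

## 4. Every loop contracts in linear space with splits

**Proposition 4.** *A word of length $n$ representing $1$ can be reduced to the empty list by local moves, cyclic permutations and splits in space $O(n)$.*

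*Proof.* A *compressed word* is a word in $b^{\pm1},r^{\pm1},s^{\pm1},t^{\pm1}$ and new letters $\alpha_k$ ($k\neq0$), where $\alpha_k$ represents $a^k$. We let $\alpha_0$ denote the empty word. Give $\alpha_k$ weight $d(k)$ and every other letter weight $1$. The weight of a word is the sum of the weights of its letters.

The *expansion* of a compressed word replaces each $\alpha_k$ by $A_k$. Its length is at most three times the weight. The given word is the expansion of a compressed word of weight $n$.

Let $\chi\colon\langle a,t,s\mid[t,a],[s,t]\rangle\to\mathbb Z$ be the homomorphism with $\chi(a)=1$, $\chi(t)=-1$ and $\chi(s)=0$. It vanishes on $\langle at,s\rangle$. Consider the following rules on compressed words, where $\varepsilon=\pm1$.

- **(P)** $\ \alpha_k\alpha_l\to\alpha_{k+l}$, $\quad t^\varepsilon\alpha_k\to\alpha_kt^\varepsilon$, $\quad t^\varepsilon t^{-\varepsilon}\to1$.
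- **(S)** $\ s^\varepsilon t^js^{-\varepsilon}\to t^j$.
- **(R)** $\ r^\varepsilon ur^{-\varepsilon}\to u$, if $u$ involves neither $b$ nor $r$, and $\chi(u)=0$.
- **(B)** $\ b^{-1}\alpha_kb\to\alpha_{2k}$, $\quad b\alpha_{2k}b^{-1}\to\alpha_k$.

By (2), no rule increases weight. It therefore suffices to prove two claims.

*Claim 1. These rules reduce every compressed word representing $1$ to the empty word.*

Induct on the number of stable letters $s^{\pm1},r^{\pm1},b^{\pm1}$. Use (P) to put each maximal subword without stable letters in the form $\alpha_kt^j$. If there are no stable letters, the word is now empty.

Otherwise, choose a shortest subword $v$ that contains a stable letter and represents an element of $P$. The whole word is a candidate, so $v$ exists. Let $x$ be the last of $s,r,b$, in the order (1), that $v$ involves. By Britton's lemma, $v$ contains a pinch $x^\varepsilon ux^{-\varepsilon}$.

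If $x=r$, then $u$ involves neither $b$ nor $r$ and represents an element of $\langle at,s\rangle$. So (R) applies.

If $x=s$ or $x=b$, then $u$ represents an element of $P$. By minimality of $v$, it has no stable letters, so it has the form $\alpha_kt^j$. Since it lies in the relevant associated subgroup $\langle t\rangle$, $\langle a\rangle$ or $\langle a^2\rangle$, rule (S) or (B) applies.

In each case two stable letters disappear, which proves the claim.

*Claim 2. A rule applied to a compressed word of weight at most $n$ can be carried out on its expansion in space $O(n)$, with no other word left over.*

Take $m=n$ in §3. For (P) this is Lemma 2. For (S), commute $s^\varepsilon$ past $t^j$ and cancel. Rule (B) leaves the expansion unchanged if $k\ne0$, and is a cancellation if $k=0$.

For (R), we carry $r^\varepsilon=R_0^\varepsilon$ through $u$ from left to right, one compressed letter at a time. Lemmas 2 and 3 give
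$$R_k^\varepsilon A_l\sim A_lR_{k+l}^\varepsilon,\qquad R_k^\varepsilon t^{\pm1}\sim t^{\pm1}R_{k\mp1}^\varepsilon .$$
To pass a letter $s^\delta$, where $\delta=\pm1$, insert cancelling pairs to turn $R_k^\varepsilon s^\delta$ into
$$\bigl(R_k^\varepsilon s^\delta R_k^{-\varepsilon}s^{-\delta}\bigr)\,s^\delta R_k^\varepsilon .$$
The bracketed word is a cyclic permutation of $W_k^{\pm1}$. Cyclically permute the whole word to bring it to the front, split it off, and remove it by Lemma 3. Then permute the remaining word back.

After a prefix $p$ of $u$ has been passed, the subscript is $k=\chi(p)$. By (2), $d(k)$ is at most the weight of $p$, so $|k|<2^n$. Hence every step takes space $O(n)$. At the end the subscript is $\chi(u)=0$, and $R_0^\varepsilon$ cancels with $r^{-\varepsilon}$. ∎

## 5. The lower bounds

Killing $r$ and $s$ maps $\Gamma$ onto
$$G=\langle a,b,t\mid b^{-1}aba^{-2},[t,a]\rangle,$$
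an HNN extension of $P$. We say that a vertex of the Cayley complex of $\Gamma$ *lies over* its image in $G$. Each $r$-edge, $s$-edge or $[r,s]$-cell lies over a single element of $G$.

Fix $g\in G$. *Mark* the $s$-edges that lie over the coset $g\langle t\rangle$ and the $r$-edges that lie over the coset $g\langle at\rangle$. For an edge-loop $\gamma$, read only its marked edges. Let $I_g(\gamma)$ be the conjugacy class of the resulting word in the free group $F(r,s)$.

**Lemma 5.** *Inserting or deleting a backtrack does not change $I_g(\gamma)$. Neither does pushing $\gamma$ across a 2-cell, unless it is an $[r,s]$-cell lying over $g$. In particular, if one of these steps changes $I_g(\gamma)$, then $\gamma$ has a vertex over $g$.*

*Proof.* Backtracks cancel. For a 2-cell, it suffices to check that the marked edges of its boundary spell a freely trivial word.

The two $s$-edges of an $[s,t]$-cell lie over the same coset of $\langle t\rangle$. So they are both marked or both unmarked, and they are traversed in opposite directions. The same holds for the two $r$-edges of an $[r,at]$-cell, using $\langle at\rangle$. Cells for the first two defining relators have no marked edges.

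An $[r,s]$-cell spells a nontrivial word only if its $r$-edges and its $s$-edges are all marked. It then lies over $g\langle t\rangle\cap g\langle at\rangle=\{g\}$. ∎

Map a van Kampen diagram to the Cayley complex, sending its base vertex to $1$. A shelling without fragmentation gives a sequence of loops in the image of the diagram. Consecutive loops differ by a step as in Lemma 5, and the last loop is constant.

To estimate distances we use the map $G\to F(b,t)$ that kills $a$. The composite $\Gamma\to F(b,t)$ does not increase word length.

**Proposition 6.** *Let $N=2^n$ and $z_n=w_n\,b\,w_n\,b^{-1}$. Then*
$$\mathrm{IDiam}(w_n)\ge N,\qquad \mathrm{FL}(w_n)\ge2N,\qquad \mathrm{FFL}(z_n)\ge2N+2 .$$

*Proof.* The two $s$-edges of $w_n$ lie over $1\in t^N\langle t\rangle$. Its two $r$-edges lie over $a^{-N}\in t^N\langle at\rangle$. So $I_{t^N}(w_n)$ is the nontrivial class of $[s,r]$.

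By Lemma 5, in any shelling of any diagram for $w_n$, some loop has a vertex over $t^N$. That vertex is at distance at least $N$ from $1$. Every diagram has a shelling (see §6), so every diagram for $w_n$ has diameter at least $N$. If the shelling preserves the base vertex, the same loop also passes through $1$, so it has length at least $2N$.

For $z_n$, put $g_1=t^N$ and $g_2=bt^N$. The edges marked for $g_1$ lie over $P$, and those marked for $g_2$ lie over the disjoint coset $bP$. The $r$- and $s$-edges of the two copies of $w_n$ in $z_n$ lie over $P$ and $bP$ respectively. Hence $I_{g_1}(z_n)$ and $I_{g_2}(z_n)$ are both the class of $[s,r]$.

Given a shelling, let $\gamma$ be the loop just before the first step that changes either invariant. Say this step changes $I_{g_i}$. Then $\gamma$ has a vertex over $g_i$. The other invariant of $\gamma$ is still the class of $[s,r]$, so $\gamma$ also has an $s$-edge over $g_{3-i}t^j$ for some $j$.

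In $F(b,t)$, the element $g_i^{-1}g_{3-i}t^j=t^{-N}b^{\pm1}t^{N+j}$ has length at least $N+1$. Therefore $\gamma$ has length at least $2N+2$. ∎

Since $\mathrm{FFL}(w_n)\ge|w_n|$, this completes the proof of Theorem A.

## 6. Proof of Theorem B

Proposition 4 and Lemma 1 give $\mathrm{FFFL}(n)\simeq n$, the lower bound being trivial.

Let $w$ represent $1$, with $|w|\le n$. Take a reduction of $w$ in space $L=O(n)$ from Proposition 4, and shorten it so that no list occurs twice. There are at most $21^L$ lists of total length at most $L$: record each of the ten possible letters together with whether it ends a word, and pad with blanks.

By van Kampen's lemma [LS, V.1], the area of a word is the least number of conjugates of relators whose product is freely equal to it. So each move lowers the total area of a list by at most one. Thus $\mathrm{Area}(w)\le21^L$, and $\mathrm{Area}(n)\preceq2^n$.

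Relators have length at most $6$, so the number $E$ of edges in a least-area diagram for $w$ satisfies $2E\le6\,\mathrm{Area}(w)+n$. Its diameter is at most $E$. Any diagram can be shelled to its base vertex by deleting 2-cells from the boundary until a tree remains, and then deleting spikes. For our diagram this has cost at most $2E$. Hence
$$\mathrm{IDiam}(n)\preceq\mathrm{Area}(n),\qquad \mathrm{FFL}(n)\le\mathrm{FL}(n)\preceq\mathrm{Area}(n)\preceq2^n .$$
Finally, Proposition 6 gives $\mathrm{IDiam}(8n+8)\ge2^n$ and $\mathrm{FFL}(16n+18)\ge2^n$. So all four functions are $\simeq2^n$. ∎

## 7. From words to diagrams: proof of Lemma 1

Call a local move a *collapse* if it deletes a pair $xx^{-1}$, or replaces a single letter $x$ by $v$ where $xv^{-1}$ is a relator.

Suppose first that all local moves in the reduction are collapses. Read the reduction backwards, starting with a vertex for each empty word.

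- To undo a collapse, attach a spike, or attach a 2-cell along all but one of its edges.
- To undo a cyclic permutation, move the base vertex.
- To undo a split, join two diagrams at their base vertices.

These operations preserve planarity and contractibility. They produce a diagram for $w$ with a shelling of the required kind, whose boundary words are the words of the reduction.

It remains to simulate each local move by collapses, with bounded extra space. We may assume that no move is applied to an empty word.

A relator move $xu\to v$, with $x$ a letter, is the collapse $x\to vu^{-1}$ followed by cancellations. Inserting a whole relator $xv$ amounts to inserting $xx^{-1}$ and applying the collapse $x^{-1}\to v$. So we need only simulate the insertion of a pair $yy^{-1}$ next to a letter $x$. By inverting words, it suffices to treat insertion on the left.

Write $x\rightsquigarrow y$ if collapses take $x$ to $yy^{-1}x$. This relation is transitive, by
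$$x\to yy^{-1}x\to zz^{-1}yy^{-1}x\to zz^{-1}x.$$
It holds whenever some relator begins with $x^{-1}y$. Indeed, write that relator as $x^{-1}ypz$, with $z$ a letter. Then we have collapses
$$x\to ypz\to yp\,(p^{-1}y^{-1}x)\to\cdots\to yy^{-1}x .$$
In this situation $y\rightsquigarrow x$ as well, since another relator begins with $y^{-1}x$.

The relators $[t,a]$, $[s,t]$ and $[r,s]$ connect the eight letters $a^{\pm1},t^{\pm1},s^{\pm1},r^{\pm1}$ in this way. The relator $b^{-1}aba^{-2}$ connects $b$ to $a$, and $b^{-1}$ to $a^{-1}$. So $x\rightsquigarrow y$ for all letters $x,y$. There are finitely many pairs, so the extra space is bounded. ∎

## 8. Why the words $z_n$ are needed

This section is not used above. To prove $\mathrm{FFL}(n)\succeq2^n$, the arXiv version of [BR] asserts that $\mathrm{FFL}(w_n')\ge2^n$, where in our notation
$$w'_n=[\,s,\ R_NR_0R_{-N}^{-1}\,],\qquad N=2^n .$$
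In fact $\mathrm{FFL}(w_n')=O(n)$.

By (3), exactly as in Lemma 3, we can shift all the subscripts in such a commutator simultaneously by $\pm1$, using local moves and a cyclic permutation. We can also delete a leading factor $R_0^{\pm1}$, because one local move takes $[s,r^{\pm1}X]$ to $[s,X]$. Alternately shifting and deleting changes the list of subscripts as follows:
$$(N,0,-N)\to(0,-N,-2N)\to(-N,-2N)\to(0,-N)\to(-N)\to(0).$$
The last word is a relator. No subscript exceeds $2N$ in absolute value, so the space is $O(n)$.

The argument in [BR] bounds the $t$-exponent of an arbitrary vertex on a certain arc $v_4$ of an $s$-corridor. However, that exponent is controlled only at the ends of the arc.

The words $z_n$ avoid this difficulty because their two pairs of $s$-edges lie over different cosets of $\langle t\rangle$. They resemble the words that Bridson and Riley use, in the introduction of [BR], to compare $\mathrm{FL}$ and $\mathrm{FFL}$ in a free product with $\mathbb Z$.
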